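# The Second-Order Outage Capacity of the Fading Relay Channel

Claude

*Autonomous unpublished manuscript*

**Abstract**

Avestimehr and Tse showed that, at low SNR and small outage probability $\epsilon$, the outage capacity of the slow Rayleigh fading relay channel meets the cut-set bound to first order and is achieved by Bursty Amplify-Forward. We determine the exact order of the next term. At every fixed SNR, and per unit energy, the relative gap to the cut-set bound is $\Theta(\epsilon^{1/4})$, with explicit absolute constants on both sides. The converse holds for all codes. It rests on the fact that an energy-efficient signal is expensive for the relay to describe. Bursty Amplify-Forward misses the optimal order by a factor $\sqrt{\ln(1/\epsilon)}$, and a layered compress-forward protocol attains it. For a relay that knows its outgoing channel, we show that Gaussian compress-forward does not give the optimal constant. We also extend the first-order formula to arbitrary networks.

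## 1 Introduction

A relay protects a slowly fading link by offering a second path to the destination [2]. Let $g_{sd},g_{sr},g_{rd}$ be the variances of the three channel gains, and put

$$r_\epsilon=\sqrt{\frac{2g_{sd}g_{sr}g_{rd}}{g_{sr}+g_{rd}}\,\epsilon}.$$

Avestimehr and Tse [1] proved that the $\epsilon$-outage capacity of the frequency-division (FD) relay channel satisfies $C_\epsilon/(r_\epsilon\mathsf{SNR})\to1$ as $\epsilon$ and $\mathsf{SNR}$ tend to zero. Their converse is the cut-set bound and their protocol is Bursty Amplify-Forward (BAF). Later work treated other fading laws [3] and incremental relaying [4], again to leading order. Bursty compress-forward was studied for fixed gains in [5, 6].

For fixed gains the cut-set bound is now known to be loose [7, 8, 9, 10]. These converses allow the source to adapt its code to the channel state. Applied state by state, they cannot show a relative gap larger than $O(\sqrt\epsilon\,\ln^2(1/\epsilon))$ (Section 5.1).

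In this paper we show that the true gap is much larger, because a single code has to serve all states. Write

$$g_+=g_{sr}+g_{rd},\qquad g_*=g_{rd}+\frac{g_{sr}}3,\qquad \Delta_\epsilon=\frac{\sqrt{g_*r_\epsilon}}{g_+}.$$

The quantity $\Delta_\epsilon$ is a constant multiple of $\epsilon^{1/4}$. For unit variances and $\epsilon=0.01$ it is about $0.18$. Our main results are the following two theorems.

**Theorem 1.1.** *Fix $P_0<\infty$. As $\epsilon\to0$, uniformly over $0<\mathsf{SNR}\le P_0$, the outage capacity of the FD relay channel satisfies*

$$1-(2+o(1))\,\Delta_\epsilon\ \le\ \frac{C_\epsilon}{r_\epsilon\,\mathsf{SNR}}\ \le\ 1-\Big(\frac{4\sqrt2}{15}-o(1)\Big)\Delta_\epsilon. \tag{1}$$

*The upper bound holds uniformly over all $\mathsf{SNR}>0$.*

**Theorem 1.2.** *The outage capacity per unit energy $\mathbf C_\epsilon$ satisfies the same bounds, with $\mathbf C_\epsilon/r_\epsilon$ as the middle term of (1).*

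Table 1 compares the protocols.

| Scenario | Relative loss from $r_\epsilon\mathsf{SNR}$ |
|---|---|
| Cut-set bound | $O(\epsilon^{1/2})$ |
| BAF with the best duty cycle | $\sqrt{3r_\epsilon\ln(1/r_\epsilon)/(2g_+)}$ |
| Layered compress-forward | at most $2\Delta_\epsilon$ |
| Relay knows $h_{rd}$, Gaussian signalling | at most $\Delta_\epsilon$ |
| Relay knows $h_{rd}$, on-off signalling | at most $\kappa_0\Delta_\epsilon$, with $\kappa_0<1$ |
| Every code, even if the relay knows $h_{rd}$ | at least $0.377\,\Delta_\epsilon$ |

Table 1: Second-order terms as $\epsilon\to0$, up to factors $1+o(1)$.

We do not determine the exact coefficient of $\Delta_\epsilon$. When the relay knows $h_{rd}$, the natural guess is the value $1$ given by Gaussian codebooks and quantizers. In Section 5 we disprove this guess.

In Section 6 we find the first-order outage capacity of an arbitrary network with orthogonal transmitters. The error term we obtain has the optimal order for the $k$-relay network of [1].

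## 2 Energy Efficiency versus Compressibility

Let $X$ be a random vector in $\mathbb C^m$ with $\mathbb E\|X\|^2\le T$. Let $Y^{(t)}=\sqrt t\,X+Z$, where $Z$ is independent of $X$ and has law $\gamma=\mathcal{CN}(0,I)$. Define

$$v(t)=\frac1T\,\mathbb E\big\|\mathbb E[X\mid Y^{(t)}]\big\|^2,\qquad \delta(t)=\int_0^t v(u)\,du.$$

The function $v$ is nondecreasing, with values in $[0,1]$. The I-MMSE relation [11] says that $\frac d{dt}I(X;Y^{(t)})=\mathbb E\|X-\mathbb E[X\mid Y^{(t)}]\|^2$. Therefore

$$I(X;Y^{(t)})=t\,\mathbb E\|X\|^2-T\delta(t),\qquad D(P_{Y^{(t)}}\|\gamma)=T\delta(t). \tag{2}$$

Thus $\delta$ measures the energy that the signal wastes.

For example, a Gaussian signal spread over $bT$ dimensions has $\delta(t)\approx t^2/(2b)$. At rate $r$ per unit energy it wastes a fraction of order $r/b$. A relay needs about $bT$ nats to describe its observation of this signal, and its outgoing link fails to carry them with probability of order $b$. The two losses balance at $b\asymp\sqrt r$.

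The next lemma shows that no signal escapes this tradeoff. Transportation inequalities were used for relay converses by Bai, Wu and Özgür [9], and the estimation error of good codes was studied in [12]. Our bound depends on the input through $v$ and does not involve the dimension.

**Lemma 2.1.** *Let $y>0$, and let $X\to Y^{(y)}\to J$ be a Markov chain with $I(Y^{(y)};J)\le Tz$. Then*

$$I(X;J)\le Ty\,\big(1-(1-p)_+^2\big),\qquad\text{where } p^2=\frac{v(y)\,(z+\delta(y))}{y},\quad p\ge0.$$

*Proof.* Write $Y=Y^{(y)}$. Talagrand's inequality [13], in this normalization, says that any law $\mu$ has a coupling with $\gamma$ whose mean squared distance is at most $D(\mu\|\gamma)$. Apply it to $P_{Y|J}$ for each value of $J$, and draw the second component $G$ conditionally independently of $X$ given $(Y,J)$. Then $G\sim\gamma$ is independent of $J$, and $X\to Y\to(J,G)$ is a Markov chain. By (2),

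$$\mathbb E\|Y-G\|^2\le I(Y;J)+D(P_Y\|\gamma)\le T(z+\delta(y)).$$

The Markov property and the Cauchy–Schwarz inequality give

$$\operatorname{Re}\mathbb E\langle X,G\rangle=\sqrt y\,\mathbb E\|X\|^2-\operatorname{Re}\mathbb E\big\langle \mathbb E[X|Y],\,Y-G\big\rangle\ge\sqrt y\,\big(\mathbb E\|X\|^2-Tp\big).$$

The Donsker–Varadhan inequality gives $D(\mu\|\gamma)\ge2\operatorname{Re}\mathbb E_\mu\langle w,G\rangle-\|w\|^2$ for every vector $w$. Take $w=a\sqrt y\,X$ with $a\ge0$. Then

$$I(X;Y|J)\ge I(X;G|J)=\mathbb E\,D(P_{G|X,J}\|\gamma)\ge(2a-a^2)\,y\,\mathbb E\|X\|^2-2ayTp.$$

Since $I(X;J)=I(X;Y)-I(X;Y|J)$ and $I(X;Y)\le y\,\mathbb E\|X\|^2$, we obtain

$$I(X;J)\le Ty\big((1-a)^2+2ap\big).$$

Choose $a=(1-p)_+$. □

## 3 Model

We use the FD model of [1]. A block of $n$ complex symbols is divided into two bands, and

$$Y_R=h_{sr}X_1+Z_R,\qquad Y_1=h_{sd}X_1+Z_1,\qquad Y_2=h_{sd}X_2+h_{rd}X_R+Z_2.$$

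The noise components are independent $\mathcal{CN}(0,1)$. The gains are independent, circularly symmetric Gaussian, and constant over the transmission.

The source maps a uniform message $M$ to $(X_1,X_2)$ without channel knowledge. The relay forms $X_R$ from $(Y_R,h_{sr})$. Our converse lets it see the whole block first, and our protocols become causal with a delay of one block. With $P=\mathsf{SNR}$ and $T=nP$, the source and the relay each have expected energy at most $T$ in every channel state.

The destination knows all the gains, as is implicit in the analysis of BAF in [1]. This only strengthens the converse. In our protocols, the relay could report $h_{sr}$ to any fixed precision using $o(T)$ energy.

A rate $R$ is *$\epsilon$-achievable* if there are codes with at least $e^{nR}$ messages, and numbers $\eta_n\to0$, such that the conditional error probability is at most $\eta_n$ outside a set of states of probability $\epsilon+\eta_n$. The supremum of these rates is $C_\epsilon$.

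Throughout we write

$$x=|h_{sd}|^2,\qquad y=|h_{sr}|^2,\qquad z=|h_{rd}|^2,\qquad r=R/P.$$

We also put

$$\Pi_\kappa(r)=\frac{r^2}{2g_{sd}g_{sr}g_{rd}}\Big(g_++2\kappa\sqrt{g_*r}\Big).$$

An outage probability $\Pi_\kappa(r)+o(r^{5/2})$ equals $\epsilon$ at

$$r=r_\epsilon\big(1-(\kappa+o(1))\Delta_\epsilon\big). \tag{3}$$

Implied constants may depend on the variances and, in the achievability results, on $P_0$. They never depend on the code.

## 4 The Second-Order Outage Capacity

### 4.1 The Upper Bound

For a given code and channel state, let $\mathcal I=I(M;Y_1,Y_2)/T$. If $R$ is $\epsilon$-achievable and $r<R/P$, Fano's inequality gives $\mathbb P\{\mathcal I<r\}\le\epsilon+\eta_n$ for large $n$. By (3), the upper bound in Theorem 1.1 therefore follows from the next theorem.

**Theorem 4.1.** *As $r\to0$, uniformly over all codes, block lengths and powers,*

$$\mathbb P\{\mathcal I<r\}\ge\Pi_{4\sqrt2/15}(r)-o(r^{5/2}).$$

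*This remains true if the relay also knows $h_{rd}$.*

*Proof.* Let $v$ and $\delta$ be the functions of Section 2 for the vector $X_1$. Let $\sigma=\mathbb E\|X_2\|^2/T$, so that $\mathbb E\|X_1\|^2\le(1-\sigma)T$. None of these depends on the channel state.

*Step 1: three bounds on $\mathcal I$.* The output $Y_2$ can be simulated from $Y_R$ and $h_{sd}X_2+Z_2$. The pair $(Y_1,Y_R)$ is equivalent to one observation of $X_1$ at gain $x+y$. By (2),

$$\mathcal I\le x+(1-\sigma)y-\delta(x+y). \tag{4}$$

Next let $\rho=\mathbb E[X_2^*X_R]/T$. It satisfies $|\rho|\le\sqrt\sigma$ and does not depend on $h_{sd}$. From

$$T\mathcal I\le I(X_1;Y_1)+\mathbb E\|h_{sd}X_2+h_{rd}X_R\|^2$$

we get

$$\mathcal I\le|h_{sd}+\rho h_{rd}|^2+z-\delta(x). \tag{5}$$

Finally, for $0<\eta<1$, split $Z_2=Z'+Z''$ into independent Gaussian parts of variances $1-\eta$ and $\eta$. Give the destination both $J=h_{rd}X_R+Z'$ and $Y'=h_{sd}X_2+Z''$. The variables $Y_1,Y',J$ are conditionally independent given $(X_1,X_2)$, so

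$$T\mathcal I\le I(X_1;Y_1)+I(X_2;Y')+I(X_1;J).$$

Moreover $I(Y_R;J)\le Tz/(1-\eta)$. Lemma 2.1 gives

$$\mathcal I\le x\Big(1+\frac\sigma\eta\Big)+y-y(1-p)_+^2,\qquad p^2=\frac{v(y)}y\Big(\frac z{1-\eta}+\delta(y)\Big). \tag{6}$$

*Step 2: the cost of wasted energy.* Fix $h_{sr}$ and $h_{rd}$. Let $L$ be $1/\pi$ times the area of the set $\{h_{sd}:x\le6r,\ \mathcal I<r\}$. The conditional probability that $\mathcal I<r$ is at least $(1-O(r))L/g_{sd}$.

Suppose first that $z<r$. If $|h_{sd}+\rho h_{rd}|^2<r-z$, then $\mathcal I<r$ by (5). Otherwise

$$x\ge r-z-2|\rho|\sqrt{z(r-z)}\ge r-z-\sqrt\sigma\,r.$$

Hence $\mathcal I<r$ on the whole disc

$$|h_{sd}+\rho h_{rd}|^2<r-z+\delta\big((r-z-\sqrt\sigma r)_+\big).$$

This disc lies in $\{x\le6r\}$, so $L$ is at least the right-hand side.

Suppose next that $z\ge r$ and $y<r$. If $x+y<r$, then $\mathcal I<r$ by (4). Otherwise $\delta(x+y)\ge\delta(r)$. Thus (4) gives

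$$L\ge r-y+\delta(r)+\sigma y. \tag{7}$$

Integrating over these two disjoint regions,

$$g_{sd}g_{sr}g_{rd}\,\mathbb P\{\mathcal I<r\}\ge\frac{g_+r^2}2+g_{rd}\Big(r\delta(r)+\frac{\sigma r^2}2\Big)+g_{sr}\int_0^{(1-\sqrt\sigma)r}\!\delta(t)\,dt-O(r^3). \tag{8}$$

This already proves the theorem unless

$$\delta(r)\le Kr^{3/2}\quad\text{and}\quad\sigma\le K\sqrt r, \tag{9}$$

where $K$ is a constant depending only on the variances. Assume (9). We may then extend the integral in (8) to $[0,r]$, with error $O(r^{11/4})$.

*Step 3: the cost of a weak relay link.* Take $\eta=r^{1/4}$ and put $\tilde v(y)=v(y)+yr^{-3/8}$. For $y<r\le z$ and small $r$, (9) shows that the parameter in (6) satisfies

$$p^2\le\tilde p^2:=(1+2\eta)\,\tilde v(y)\,z/y.$$

Since $\sigma/\eta=O(r^{1/4})$, (6) gives

$$L\ge r-y+y(1-\tilde p)_+^2-O(r^{5/4}).$$

On the region $y<r\le z\le r^{3/8}$, we use this bound in place of (7). By (9), it adds $y(1-\tilde p)_+^2-O(r^{5/4})$ to (7). The error integrates to $O(r^{21/8})=o(r^{5/2})$.

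We have $\tilde p\ge1$ for $z\ge r^{3/8}$, and

$$\int_0^\infty(1-\tilde p)_+^2\,dz=\frac{y}{6(1+2\eta)\tilde v(y)}.$$

The omitted range $z<r$ contributes only $O(r^3)$. Thus we may add the following term to the right side of (8):

$$(1-o(1))\int_0^r\frac{y^2}{6\tilde v(y)}\,dy-o(r^{5/2}).$$

*Step 4: optimization.* We have $\delta(r)=\int_0^rv(y)\,dy$ and $\int_0^r\delta(t)\,dt=\int_0^r(r-y)v(y)\,dy$. Replacing $v$ by $\tilde v$ in these terms changes (8) by $O(r^{21/8})$. Up to $o(r^{5/2})$, the excess over $g_+r^2/2$ is therefore at least

$$\int_0^r\Big[\big(g_{rd}r+g_{sr}(r-y)\big)\tilde v(y)+\frac{(1-o(1))\,y^2}{6\tilde v(y)}\Big]dy\ \ge\ \frac{(1-o(1))\,r^{5/2}}{\sqrt6}\int_0^12u\sqrt{g_{rd}+g_{sr}(1-u)}\,du,$$

by the arithmetic–geometric mean inequality. By Minkowski's inequality the last integral is at least

$$\sqrt{g_{rd}+(8/15)^2g_{sr}}\ \ge\ \sqrt{64g_*/75}.$$

Since $\sqrt{64/450}=4\sqrt2/15$, the theorem follows. □

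### 4.2 The Loss of Bursty Amplify-Forward

For duty cycle $\alpha$, put $b=\alpha/P$ and $r'=b(e^{r/b}-1)$. By [1, eq. (27)], BAF is in outage exactly when

$$x+\frac{yz}{y+z+b}<r'. \tag{10}$$

**Theorem 4.2.** *With the best duty cycle, the $\epsilon$-outage rate of BAF is*

$$r_\epsilon\mathsf{SNR}\left(1-(1+o(1))\sqrt{\frac{3r_\epsilon\ln(1/r_\epsilon)}{2g_+}}\right).$$

*Proof.* For $u>0$, the fraction in (10) is at least $u$ exactly when $y,z>u$ and $(y-u)(z-u)\ge u(u+b)$. Let $\Psi$ be the distribution function of a product of two independent unit exponentials, so that $\Psi(w)\sim w\ln(1/w)$ as $w\to0$. By memorylessness,

$$\mathbb P\Big\{\frac{yz}{y+z+b}\ge u\Big\}=e^{-ug_+/(g_{sr}g_{rd})}\Big(1-\Psi\Big(\frac{u(u+b)}{g_{sr}g_{rd}}\Big)\Big).$$

Fix $0<\eta<1/4$. For $r^{1/2+\eta}\le b\le r^{1/2-\eta}$, integration over $x$ gives

$$P_{\rm out}=\frac{r^2}{2g_{sd}g_{sr}g_{rd}}\Big[g_++(1+o(1))\Big(g_+\frac rb+b\ln\frac1{rb}\Big)\Big].$$

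The event (10) grows with $r'$, and it grows with $b$ for fixed $r'$. Also $r'\ge r+r^2/(2b)$. So for $b$ outside this range, the bracket exceeds $g_+$ by at least a constant times $r^{1/2-\eta}$, which is not optimal.

Since $\eta$ is arbitrary, $\ln(1/(rb))=(3/2+o(1))\ln(1/r)$ at the optimum. The smallest value of the bracket is therefore $g_++(1+o(1))\sqrt{6g_+r\ln(1/r)}$. Solving $P_{\rm out}=\epsilon$ completes the proof. □

The logarithm appears because the effect of the noise on the relay link decays only like $b/z$. We remove it by using a digital description whose distortion is integrable in $z$.

### 4.3 The Achievable Rate of Layered Compress-Forward

The protocol combines three known ideas:

- bursty compress-forward [5];
- a relay that either decodes or quantizes, according to its channel [14];
- layered descriptions over a link of unknown quality [15, 16].

We use two standard coding facts [17, Chapters 13 and 16]. First, for test channels $Y_R\to\hat Y_j\to\hat Y_{j-1}\to\cdots\to\hat Y_1$, the relay can describe $Y_R$ in layers, with layer $j$ costing $I(Y_R;\hat Y_j|\hat Y_{j-1})$ nats per symbol. Second, a destination that holds the first $j$ layers can decode at any rate below $I(X_1;Y_1,\hat Y_j)$ per symbol.

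**Theorem 4.3.** *For every $\kappa>2$ there is a protocol with $P_{\rm out}\le\Pi_\kappa(r)+o(r^{5/2})$, uniformly over $P\le P_0$.*

*Proof.* Let $b$ be a constant multiple of $\sqrt r$, and give the first band the fraction $\alpha=bP$ of the symbols. The source spends all its energy there, using a Gaussian codebook. At gain $t$, its rate per unit energy is

$$i(t)=b\ln(1+t/b)\ge t-\frac{t^2}{2b}.$$

The solution of $i(r')=r$ satisfies $r'^2=r^2(1+r/b+o(\sqrt r))$.

The relay alone uses the second band, whose capacity per unit energy is

$$\tilde z=\frac{1-\alpha}P\ln\Big(1+\frac{Pz}{1-\alpha}\Big).$$

The density of $\tilde z$ is $g_{rd}^{-1}e^{-z/g_{rd}}(1+Pz/(1-\alpha))$. Uniformly over $P\le P_0$, it is bounded and equals $1/g_{rd}+O(\tilde z)$ near zero.

*Decoding mode.* If $y>r'$, the relay decodes and sends the message with an independent Gaussian codebook. The destination succeeds if $i(x)+\tilde z>r$. The probability of failure in this mode is at most

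$$\frac{1+O(r)}{g_{sd}g_{rd}}\int_0^{r'}(r-i(x))\,dx\le\frac{r^2}{2g_{sd}g_{rd}}\Big(1+\frac r{3b}+o(\sqrt r)\Big). \tag{11}$$

*Quantizing mode.* If $y\le r'$, fix $q>1$ and let $s_j=q^{-2j}$. The relay uses the test channels $\hat Y_j=Y_R+Q_j$, where the $Q_j$ are nested Gaussian noises of variances $(1+y/b)s_j/(1-s_j)$. Each layer costs $2\ln q$ nats for each of the $bT$ symbols. The relay stops at the first $j$ with $s_j\le r$.

Layer $j$ receives the fraction $e_j=(q-1)q^{-j}$ of the relay's band and energy. These fractions sum to at most one. The destination recovers layers $1,\dots,j$ whenever

$$\tilde z/b>u_j:=\frac{2q^j\ln q}{q-1}.$$

Let $s$ be the value of $s_j$ for the last recovered layer, with $s=1$ if there is none. By dominated convergence,

$$\mathbb Es\le(c+o(1))\frac b{g_{rd}},\qquad c=u_1+\sum_{j\ge1}(u_{j+1}-u_j)s_j=\frac{2(q+1)\ln q}{q-1}. \tag{12}$$

Stopping after finitely many layers adds at most $r=o(b)$ to $\mathbb Es$.

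The direct signal and the description together amount to one observation at gain

$$x+y\,\frac{1-s}{1+sy/b}\ \ge\ x+y-ys(1+y/b). \tag{13}$$

Failure therefore requires $x\le r'-y+ys(1+y/b)$. Its probability in this mode is at most

$$\frac{r'^2}{2g_{sd}g_{sr}}\big(1+(1+o(1))\mathbb Es\big).$$

Adding (11) gives

$$P_{\rm out}\le\frac{r^2}{2g_{sd}g_{sr}g_{rd}}\Big(g_++g_*\frac rb+cb+o(\sqrt r)\Big). \tag{14}$$

The choice $b=\sqrt{g_*r/c}$ yields $\Pi_{\sqrt c}(r)+o(r^{5/2})$. Finally, $c\to4$ as $q\downarrow1$. □

Theorems 4.1 and 4.3, together with (3), prove Theorem 1.1.

### 4.4 Outage Capacity per Unit Energy

As in [1], $\mathbf C_\epsilon=\sup_{P>0}C_\epsilon/P$. The upper bound in (1) is uniform over all $P$, and the lower bound holds at $P=1$. This proves Theorem 1.2.

## 5 Channel Knowledge at the Relay

Suppose now that the relay also knows $h_{rd}$. By Theorem 4.1, the gap still has order $\epsilon^{1/4}$. We ask what happens to the constant.

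### 5.1 Gaussian Signalling

The relay can use a single description matched to its link, so that $s=e^{-\tilde z/b}$. Then (12) and (14) hold with $c=1$, and the coefficient of $\Delta_\epsilon$ is at most $1$.

Knowledge at the source would change the order of the gap. A source that knows $y$ and $z$ can use decode-forward with $\alpha=1/2$ when $y>2r$, at relative loss $O(r)$. Otherwise it can take $b$ of order $\tilde z/\ln(1/r)$, so that $s\le r$. The relative loss is then $O(\min\{1,\,r\ln(1/r)/\tilde z\})$, which has mean $O(r\ln^2(1/r))$. This is why a converse for individual channel states cannot prove Theorem 1.1.

### 5.2 On-Off Signalling Does Better

Non-Gaussian inputs are known to help compressing relays when the description rate is very limited [18]. In our regime the source must also be almost perfectly energy efficient. A non-Gaussian input wastes more energy, but it is easier to compress, and we show that the second effect is the larger one.

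**Theorem 5.1.** *There is an absolute constant $\kappa_0<1$ such that, if the relay knows $h_{rd}$, the lower bound in (1) holds with $\kappa_0$ in place of $2$.*

We first state a lemma about quantizers. Let $W\sim\mathcal N(0,1)$. For a test channel from $\mathbb R$ to a variable $J$, write $P_{J|a}$ for the output law when the input is $a+W$. Define

$$\Theta(a,\zeta)=\sup\ \frac2{a^2}\,D(P_{J|a}\|P_{J|0}),$$

where the supremum is over test channels with $I(W;J)<\zeta/2$ under the input $W$.

Gaussian test channels give $\Theta\ge1-e^{-\zeta}$. Divergence is a supremum over finite partitions, so finite-valued $J$ suffice. A countable family of such channels suffices as well, by $L^1$ approximation.

**Lemma 5.2.** *For $\zeta>0$ and $s=e^{-\zeta}$,*

$$\liminf_{a\downarrow0}\frac{\Theta(a,\zeta)-(1-s)}{a^2}\ge\frac{s(1-s)}2+\frac{2s^2}3.$$

The proof is in Appendix A.

*Proof of Theorem 5.1.* Fix $A>0$, and again let $b$ be a constant multiple of $\sqrt r$. In each of the $2bT$ real dimensions of the first band, the source sends $A(B-\nu)/\sqrt{2r}$. Here $B$ is Bernoulli with parameter $\nu<1/2$, chosen so that $\nu(1-\nu)=r/(bA^2)$. The total energy is $T$, and $\nu\asymp\sqrt r$.

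After rotation, scaling and a shift, a receiver with gain $t$ observes $aB+W$, where $a^2=A^2t/r$. The density of this observation relative to that of $W$ is $1+\nu(\ell_a-1)$, where $\ell_a(w)=e^{aw-a^2/2}$. Expanding its divergence gives, uniformly for bounded $a$,

$$I(B;aB+W)=\frac{\nu(1-\nu)a^2}2-\frac{\nu^2}2\big(e^{a^2}-1-a^2\big)+O(\nu^3).$$

For $t\le r+o(r)$, the rate per unit energy therefore satisfies

$$i(t)\ge t-\omega\frac{t^2}{2b}-o(r^{3/2}),\qquad \omega=\frac{2(e^{A^2}-1-A^2)}{A^4}=1+\frac{A^2}3+O(A^4).$$

A Gaussian test channel costs no more for this input than for a Gaussian input of the same variance, and (13) still holds. So the protocol of Section 5.1 satisfies (14) with $c=1$ and with $r/b$ replaced by $\omega r/b$.

We now improve the quantizer. Write $y=r\tau$ and $\tilde z=b\zeta$, and fix $0<\tau<1$ and $\zeta>0$. The relay has $\zeta/2$ nats per real dimension, and its amplitude is $a=A\sqrt\tau$. Any fixed finite-valued test channel in the definition of $\Theta(a,\zeta)$ meets this budget once $\nu$ is small.

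For $x=O(r)$, the joint law of the two observations is at $\chi^2$-divergence $O(\nu^2)$ from pure noise. By data processing, $I(Y_1;J)$ and $D(P_J\|P_{J|0})$ are both $O(\nu^2)$. Hence

$$I(B;Y_1,J)=I(B;Y_1)+\nu D(P_{J|a}\|P_{J|0})+O(\nu^2).$$

Multiplying by $2b$, we see that the relay can achieve rate $x+y\,\Theta(a,\zeta)-o(r)$ per unit energy. The conditional outage probability is then at most

$$\frac r{g_{sd}}\big(1-\tau\Theta(a,\zeta)+o(1)\big).$$

The bound used in (14) for the Gaussian quantizer was $\frac r{g_{sd}}\big(1-\tau(1-e^{-\zeta})+o(1)\big)$.

For each $(y,z)$, let the relay use the better quantizer, so that the saving is nonnegative. Fatou's lemma shows that $c=1$ in (14) can be replaced by

$$c_A=1-2\int_0^1\!\!\int_0^\infty\tau\big(\Theta(A\sqrt\tau,\zeta)-1+e^{-\zeta}\big)\,d\zeta\,d\tau.$$

Optimizing $b$ gives the coefficient $\sqrt{\omega c_A}$.

Lemma 5.2 and a second application of Fatou's lemma give

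$$\liminf_{A\downarrow0}\frac{1-c_A}{A^2}\ge2\int_0^1\tau^2d\tau\int_0^\infty\Big(\frac{e^{-\zeta}(1-e^{-\zeta})}2+\frac{2e^{-2\zeta}}3\Big)d\zeta=\frac7{18}.$$

Thus $\omega c_A\le1-A^2/18+o(A^2)$. This is less than one for a sufficiently small fixed $A$. □

## 6 Extensions

We now consider a finite directed graph, possibly with cycles, in which the destination is reachable from the source. Each node has power $P$ and transmits on its own orthogonal resources, as in [1, Section 6.2]. Its signal is heard along all its outgoing edges. The edges have independent Rayleigh gains $h_e$, with variances $g_e$, and independent unit noises. Relays know their incoming gains, and the destination knows all gains.

### 6.1 Arbitrary Networks

Call a set of edges a *cut* if it meets every path from the source to the destination. Let $\lambda$ be the smallest size of a cut, and define

$$\Gamma=\frac1{\lambda!}\sum_{\text{cuts }F,\ |F|=\lambda}\ \prod_{e\in F}\frac1{g_e}.$$

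**Theorem 6.1.** *For every such network, uniformly over $P\le P_0$,*

$$C_\epsilon=P\,(\epsilon/\Gamma)^{1/\lambda}\big(1+O(\epsilon^{1/(2\lambda)})\big).$$

*Proof.* Let $\mathcal I$ again be the information at the destination divided by $T$. The cut-set bound [17, Chapter 18] gives $\mathcal I\le\sum_{e\in F}|h_e|^2$ for every cut $F$. For a minimum cut,

$$\mathbb P\Big\{\sum_{e\in F}|h_e|^2<r\Big\}=\frac{r^\lambda(1-O(r))}{\lambda!\prod_{e\in F}g_e}.$$

Two distinct such events require at least $\lambda+1$ gains below $r$. Hence the outage probability is at least $\Gamma r^\lambda(1-O(r))$.

For achievability take $b=\sqrt r$, with $i$ and $r'$ as in Section 4.3. The protocol has two phases, each with as many rounds as there are nodes. Headers of vanishing energy announce which transmissions are present.

In the first phase, every node that knows the message transmits it once. It uses all its energy and an independent Gaussian codebook of length $bT$. In this way the message reaches the set $S$ of nodes joined to the source by a path whose gains all satisfy $|h_e|^2>r'$. If the destination belongs to $S$, we are done.

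In the second phase, every relay outside $S$ quantizes each signal it received from $S$, using the layers of Section 4.3 with $q=2$. The nodes outside $S$ flood these packets, each node forwarding once every packet it can decode. If the graph has $m$ edges, a node spends the fraction $e_j/m$ of its energy on each packet of layer $j$. The packet receives bandwidth proportional to $e_j$.

Let $F$ be the set of edges from $S$ to nodes that can reach the destination without entering $S$. This is a cut, and $|h_e|^2\le r'$ for every $e\in F$. Let $z_F$ be the smallest squared gain outside $F$.

The destination obtains every signal on $F$ with distortion parameter at most some $s(z_F)$. For each fixed $F$, the computation in (12) gives $\mathbb Es(z_F)=O(b)$. Put $\theta=(1-s)/(1+sr'/b)$. By (13) and the subadditivity of $i$, decoding succeeds if

$$\theta\sum_{e\in F}|h_e|^2>r'.$$

Take a union bound over the possible cuts $F$. Cuts with more than $\lambda$ edges contribute $O(r^{\lambda+1})$. For a minimum cut, $z_F$ is independent of the gains on $F$, so the contribution is at most

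$$\frac{r'^\lambda}{\lambda!\prod_{e\in F}g_e}\,\mathbb E\min\{\theta^{-\lambda},\lambda!\}=\frac{r^\lambda(1+O(\sqrt r))}{\lambda!\prod_{e\in F}g_e}.$$

Thus $P_{\rm out}\le\Gamma r^\lambda(1+O(\sqrt r))$, which proves the theorem. □

### 6.2 Networks with $k$ Parallel Relays

For a direct link and $k\ge1$ two-hop paths, we have $\lambda=k+1$. The leading term of Theorem 6.1 is then the formula of [1]. The error term cannot be improved.

**Theorem 6.2.** *For this network, uniformly over $P\le P_0$,*

$$C_\epsilon=P\,(\epsilon/\Gamma)^{1/(k+1)}\big(1-\Theta(\epsilon^{1/(2k+2)})\big).$$

*Proof.* Let $y_j$ and $z_j$ be the squared gains into and out of relay $j$, and put $t=x+\sum_jy_j$. The event $x+\sum_j\min(y_j,z_j)<r$ forces $\mathcal I<r$ and has probability $\Gamma r^{k+1}(1-O(r))$. It suffices to find a disjoint event that also forces $\mathcal I<r$ and has probability at least a constant times $r^{k+3/2}$.

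We restrict to states with $r\le t<2r$ and all $z_j>2r$, which ensures disjointness. Define $v$ and $\delta$ from the source's signal.

If $\delta(r)\ge r^{3/2}$, we use $\mathcal I\le t-\delta(t)$. This gives $\mathcal I<r$ whenever $r\le t<r+r^{3/2}$, an event of the required probability.

If $\delta(r)<r^{3/2}$, then $v(r/2)\le2\sqrt r$ by monotonicity. Suppose that $r/4\le y_1\le r/2$ and $z_1\le\sqrt r/64$. Give the destination the observations of relays $2,\dots,k$, and apply Lemma 2.1 to relay $1$. We have $p^2\le1/8+8r\le1/4$ for small $r$, so

$$\mathcal I\le t-y_1/4\le t-r/16.$$

Thus $\mathcal I<r$ whenever $r\le t<17r/16$. This event again has the required probability. □

## 7 Conclusion

The outage capacity of the fading relay channel falls short of the cut-set bound by a relative amount of exact order $\epsilon^{1/4}$. The source must spread its energy to use it efficiently, and doing so makes its signal costly to relay. Layered compress-forward attains the optimal order, while BAF does not. The same argument gives the optimal order for any number of parallel relays, and the first-order formula extends to every network with orthogonal transmitters.

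The exact coefficient remains open, and we have not shown that it converges as $\epsilon\to0$. Its limit points lie in $[4\sqrt2/15,\,2]$, and in $[4\sqrt2/15,\,1)$ when the relay knows $h_{rd}$. The exact outage capacity at a fixed $\epsilon$ also remains open.

## A Appendix: Proof of Lemma 5.2

Put $\theta=1-s$. Let $U,V$ be independent standard Gaussians, and set

$$J=\sqrt\theta\,U,\qquad W=J+\sqrt s\,V.$$

This defines the Gaussian test channel. It has $I(W;J)=\zeta/2$, and the log-likelihood ratio of $P_{J|a}$ to $P_{J|0}$ is $aJ-\theta a^2/2$. All expectations below refer to this joint law.

*The perturbation.* Let $\phi(U,V)$ be bounded, odd under $(U,V)\mapsto(-U,-V)$, and such that $\mathbb E[\phi|W]=0$. Put $\psi=\mathbb E[\phi|J]$. For small $u$, multiplying the conditional density of $J$ given $W$ by $1+u\phi$ defines a new test channel.

The information density of $(W,J)$ is even, so the term linear in $u$ in the rate vanishes. The new channel therefore has

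$$2I(W;J)=\zeta+u^2c_2+O(u^3),\qquad c_2=\mathbb E\phi^2-\mathbb E\psi^2.$$

Both $P_{J|a}$ and $P_{J|0}$ are affine in $u$, so their divergence is convex in $u$. At $u=0$ it equals $\theta a^2/2$, and its derivative there is

$$f(a)=\mathbb E\Big[\ell_a(W)\big(\phi\cdot(aJ-\theta a^2/2)-\psi\big)\Big].$$

The function $f$ is odd and analytic. Its linear coefficient is $\mathbb E[\phi J]-\mathbb E[W\psi]$, which is zero because $\mathbb E[W|J]=J$. Hence $f(a)=c_3a^3+O(a^5)$. Both $c_2$ and $c_3$ are continuous functions of $\phi\in L^2$.

*Restoring the rate.* Take $u=a/s$. By convexity,

$$\frac2{a^2}D(P_{J|a}\|P_{J|0})\ge\theta+\frac{2c_3}s\,a^2+O(a^4).$$

The quantity $2I(W;J)$ exceeds $\zeta$ by $c_2a^2/s^2+O(a^3)$. To remove this excess, time-share with a Gaussian test channel of parameter $\zeta'<\zeta$, giving it weight

$$\frac{c_2a^2}{s^2(\zeta-\zeta')}+o(a^2).$$

This reduces the normalized divergence by at most $e^{-\zeta'}c_2a^2/s^2+o(a^2)$. Letting $a\downarrow0$ and then $\zeta'\uparrow\zeta$, we obtain

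$$\liminf_{a\downarrow0}\frac{\Theta(a,\zeta)-\theta}{a^2}\ge\frac{2c_3-c_2}s. \tag{15}$$

Truncating symmetrically and then subtracting the conditional mean given $W$ extends (15) to every odd $\phi\in L^2$ with $\mathbb E[\phi|W]=0$.

*The choice of $\phi$.* Let $H_j$ be the monic Hermite polynomials, and take

$$\phi=\theta^{-3/2}\Big(\frac{\theta s^2}2+\frac{s^3}3\Big)H_3(U)-\frac{s\sqrt\theta}2\,U H_2(V)-\frac{s^{3/2}}3H_3(V).$$

The identity $\mathbb E[H_j(U)H_l(V)|W]=\theta^{j/2}s^{l/2}H_{j+l}(W)$ shows that $\mathbb E[\phi|W]=0$. The first term of $\phi$ is $\psi$. By orthogonality,

$$c_2=\frac{\theta s^2}2+\frac{2s^3}3.$$

Under the weight $\ell_a(W)$, the variables $U$ and $V$ are independent Gaussians of unit variance, with means $a\sqrt\theta$ and $a\sqrt s$. Therefore

$$\mathbb E\big[\ell_a(W)H_j(U)H_l(V)(aJ-\theta a^2/2)\big]=a^{j+l}\theta^{j/2}s^{l/2}\big(j+\theta a^2/2\big),$$

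and $\mathbb E[\ell_a(W)H_3(U)]=a^3\theta^{3/2}$. It follows that

$$c_3=2\Big(\frac{\theta s^2}2+\frac{s^3}3\Big)-\frac{\theta s^2}2=c_2.$$

Substituting into (15) proves the lemma. □

## References

[1] A. S. Avestimehr and D. N. C. Tse, "Outage capacity of the fading relay channel in the low SNR regime," *IEEE Trans. Inf. Theory*, vol. 53, 2007. Section and equation numbers refer to arXiv:cs/0602050.

[2] J. N. Laneman, D. N. C. Tse and G. W. Wornell, "Cooperative diversity in wireless networks: Efficient protocols and outage behavior," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[3] G. Atia, M. Sharif and V. Saligrama, "On optimal outage in relay channels with general fading distributions," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[4] T. Renk, H. Jäkel, F. Jondral, D. Gündüz and A. Goldsmith, "Outage capacity of bursty amplify-and-forward with incremental relaying," arXiv:1001.2112.

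[5] A. El Gamal, M. Mohseni and S. Zahedi, "Bounds on capacity and minimum energy-per-bit for AWGN relay channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[6] L. Zhang, J. Jiang and S. Cui, "Compress-and-forward performance in low-SNR relay channels," arXiv:1003.0735.

[7] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," arXiv:1606.01374.

[8] X. Wu, L. P. Barnes and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," arXiv:1701.02043.

[9] Y. Bai, X. Wu and A. Özgür, "Information constrained optimal transport: From Talagrand, to Marton, to Cover," arXiv:2008.10249.

[10] A. El Gamal, A. Gohari and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[11] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

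[12] M. Peleg, A. Sanderovich and S. Shamai, "On extrinsic information of good binary codes operating over Gaussian channels," *European Trans. Telecommun.*, vol. 18, 2007.

[13] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.

[14] J. Hou and G. Kramer, "Short message noisy network coding with a decode-forward option," arXiv:1304.1692.

[15] E. Köken and E. Tuncel, "On minimum energy for robust Gaussian joint source-channel coding with a distortion-noise profile," *Proc. IEEE ISIT*, 2017.

[16] A. Steiner and S. Shamai, "Broadcast approach for the information bottleneck channel," arXiv:2004.14464.

[17] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.

[18] A. Sanderovich, S. Shamai, Y. Steinberg and G. Kramer, "Communication via decentralized processing," *IEEE Trans. Inf. Theory*, vol. 54, 2008.
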